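\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Small digits in two coprime bases]{Small digits in two coprime bases\\ near the conjectured threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p,q$ be coprime. A conjecture of Bloom and Croot predicts that infinitely many integers have all digits less than $A$ in base $p$ and less than $B$ in base $q$, as soon as $\log_pA+\log_qB>1$. We prove this for every coprime pair of bases, with $A,B$ replaced by $\lceil A/2\rceil,\lceil B/2\rceil$ in the condition. In particular, the predicted exponents suffice in all large coprime bases. We give an application to prime factors of multinomial coefficients.
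\end{abstract}

\maketitle

\section{Introduction}

Expansions of an integer in coprime bases are expected to behave independently. In this paper, we fix coprime integers $p,q\geq2$ and study the set
$$
\mathcal S(A,B)=\{n\in\mathbb N:\text{ the digits of $n$ are $<A$ in base $p$ and $<B$ in base $q$}\},
$$
where $A\leq p$ and $B\leq q$ are positive integers. Independence would give about $X^{\log_pA+\log_qB-1}$ elements up to $X$. Following a heuristic of Pomerance, Bloom--Croot~\cite[Conjecture~1]{BC25} conjectured that $\mathcal S(A,B)$ is infinite whenever
\begin{equation}\label{e:conj}
\frac{\log A}{\log p}+\frac{\log B}{\log q}>1.
\end{equation}
Their conjecture allows any number of bases, and it contains Graham's problem on central binomial coefficients coprime to $105$. The following is known for two bases.
\begin{itemize}
\item Erd\H os--Graham--Ruzsa--Straus~\cite{EGRS75} proved that $\mathcal S(A,B)$ is infinite if $\frac{A-1}{p-1}+\frac{B-1}{q-1}\geq1$. Yu~\cite{Y20} interpreted this condition in terms of thickness of Cantor sets.
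\item Bloom--Croot~\cite{BC25}, improving on Croot--Mousavi--Schmidt~\cite{CMS24}, treated much smaller $A,B$ in large bases, but with $\epsilon\log n$ exceptional digits.
\item Yu~\cite{Y23} obtained infinitely many solutions after dilating the two digit conditions by Lebesgue almost every pair of factors.
\item Glasscock--Moreira--Richter~\cite{GMR20} showed that $\mathcal S(A,B)$ has only $X^{o(1)}$ elements up to $X$ if \eqref{e:conj} fails.
\end{itemize}
For bases of similar size and $A=B$, the conjecture thus asks for about $\sqrt p$ digits, while \cite{EGRS75} needs about $p/2$. Our main result closes this gap up to a factor of $2$.

\begin{theo}\label{t:main}
Let $p,q\geq2$ be coprime, $A\leq p$, and $B\leq q$. If
\begin{equation}\label{e:ours}
\frac{\log\lceil A/2\rceil}{\log p}+\frac{\log\lceil B/2\rceil}{\log q}>1,
\end{equation}
then $\mathcal S(A,B)$ is infinite. In particular, if $\delta_1,\delta_2\in(0,1)$ and $\delta_1+\delta_2>1$, then for all sufficiently large coprime $p,q$, infinitely many integers have digits $<p^{\delta_1}$ in base $p$ and $<q^{\delta_2}$ in base $q$.
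\end{theo}

For example, infinitely many integers use only the digits $0,\dots,6$ in both base $15$ and base $16$, a case not covered by \cite{EGRS75}. We do not remove the factor of $2$, so the conjecture as stated, including the case of digits $0,1$ in bases $3$ and $5$, remains open. Our proof is also ineffective.

Theorem~\ref{t:main} follows from a counting result for more general alphabets.

\begin{theo}\label{t:count}
Let $p,q\geq2$ be coprime. Let $\mathcal A\subset[0,p/2)$ and $\mathcal B\subset[0,q/2)$ be sets of integers containing $0$ and $1$, and assume that
$$
\delta=\frac{\log|\mathcal A|}{\log p}+\frac{\log|\mathcal B|}{\log q}>1.
$$
There is $c>0$ such that, for all $k$ in a set of positive lower density, at least $c\,p^{k(\delta-1)}$ integers in $[0,p^k)$ have their base $p$ digits in $\mathcal A+\mathcal A$ and their base $q$ digits in $\mathcal B+\mathcal B$.
\end{theo}

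The motivation in \cite{EGRS75} was to show that $\binom{2n}{n}$ is infinitely often coprime to a product of two odd primes. For $h\geq3$ their condition fails for the analogous multinomial problem, where the heuristic asks for primes larger than about $h^2$.

\begin{theo}\label{t:multi}
Let $h\geq2$ and let $p,q>4h^2$ be distinct primes. Then $(hn)!/(n!)^h$ is coprime to $pq$ for infinitely many $n$.
\end{theo}

Our starting point is an argument of Kangabire~\cite{K24} for the fractal uncertainty principle. He takes a convolution of one-digit functions, whose Fourier transform is a product, and estimates its mass by summing out one digit at a time against the worst shift coming from the other digits. We use the same device for upper bounds, with two bases at once. Used directly, it loses at each scale where powers of $p$ and $q$ resonate. We therefore sort the frequencies into classes on which most steps cost nothing. The remaining loss is removed by an entropy argument.

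The result is that a random difference of integers with digits in $\mathcal A$ and in $\mathcal B$ has an almost translation invariant law. As in the theorem of Steinhaus, the sum of two such differences then takes the value $0$. This last step is the source of the factor of $2$.

\section{Preliminaries}

Fix $p,q,\mathcal A,\mathcal B$ as in Theorem~\ref{t:count}. Positive constants $c,C$ may depend on these and on the parameters $\sigma,\sigma'$ below. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.

A \emph{place} is a number $p^j$ or $q^j$ with $j\geq0$, where $1$ is counted twice. Let $\Theta(x,y)$ be the set of places in $[p^x,p^y)$. For an integer $x\geq0$, define $t_x\in[1,q)$ by requiring that $t_xp^x$ be a power of $q$. Then $\log_qt_x$ is an orbit of an irrational rotation.

Take independent digits $d_\theta$, uniform in $\mathcal A$ at the places $p^j$ and uniform in $-\mathcal B$ at the places $q^j$, and put
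$$
W_k=\sum_{\theta\in\Theta(0,k)}d_\theta\theta .
$$
We will also delete digits at random. Let $\omega_\theta\in\{0,1\}$ be independent, with $\PP(\omega_\theta=1)=\sigma$. Then
$$
F^\sigma_{x,y}(\xi):=\EE_\omega\Big|\EE_d\,e\Big(\xi\sum_{\theta\in\Theta(x,y)}\omega_\theta d_\theta\theta\Big)\Big|^2
=\prod_{\theta\in\Theta(x,y)}\big(1-\sigma+\sigma|\EE\,e(\xi d_\theta\theta)|^2\big).
$$
Fix $\sigma_0<1$ such that for $\sigma_0<\sigma\leq1$,
$$
\delta_\sigma:=-\log_p\Big(1-\sigma+\frac{\sigma}{|\mathcal A|}\Big)-\log_q\Big(1-\sigma+\frac{\sigma}{|\mathcal B|}\Big)>1.
$$

An \emph{$x$-cell} is an interval $[np^{-x},(n+1)p^{-x})$ with $n\in\mathbb Z$. For integers $0\leq x\leq y$ and a set $\mathcal C\subset\mathbb R$, define
$$
Z^\sigma_{\mathcal C}(x,y)=\sup_J\sum_{J'\subset J}\ \sup_{J'\cap\mathcal C}F^\sigma_{x,y},
$$
where $J$ runs over $x$-cells, $J'$ runs over $y$-cells, and an empty supremum is $0$. Put $Z^\sigma=Z^\sigma_{\mathbb R}$. Note that $1\leq Z^\sigma(x,y)\leq p^{y-x}$ and
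\begin{equation}\label{e:int}
\int_JF^\sigma_{x,y}\leq p^{-y}Z^\sigma(x,y)\quad\text{for every $x$-cell }J.
\end{equation}
The next lemma is the upper bound version of the induction in \cite{K24}.

\begin{lemm}\label{l:peel}
If $x\leq y\leq z$, then $Z^\sigma_{\mathcal C}(x,z)\leq Z^\sigma_{\mathcal C}(x,y)Z^\sigma_{\mathcal C}(y,z)$.
\end{lemm}
\begin{proof}
Write $F^\sigma_{x,z}=F^\sigma_{x,y}F^\sigma_{y,z}$. On each $y$-cell $J'$, bound the first factor by its supremum over $J'\cap\mathcal C$, and sum the second over the $z$-cells in $J'$.
\end{proof}

Our initial estimate follows the method of Nazarov--Peres--Shmerkin~\cite{NPS12}.

\begin{lemm}\label{l:subexp}
If $\sigma_0<\sigma\leq1$, then $\log Z^\sigma(x,x+\ell)=o(\ell)$ as $\ell\to\infty$, uniformly in $x$.
\end{lemm}
\begin{proof}
Fix $m\geq1$ and put
$$
u=\sum_{j<m}\omega_j(a_j-a_j')p^j,\qquad v=\sum_{j<\lfloor m\log_qp\rfloor}\omega_j'(b_j-b_j')q^j,
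$$
where $a_j,a_j'$ are uniform in $\mathcal A$, $b_j,b'_j$ are uniform in $\mathcal B$, $\omega_j,\omega_j'$ are as above, and all are independent. Then $F^\sigma_{x,x+m}(\xi)\leq\Phi(p^x\xi)$, where $\Phi(\xi)=\EE\,e(\xi(u+t_xv))\geq0$.

The frequencies of $\Phi$ are $O(p^m)$. Hence its supremum on an interval $I$ of length $p^{-m}$ is at most $Cp^m\int\Phi(\xi)(1+p^m\operatorname{dist}(\xi,I))^{-3}d\xi$. Comparison with a translated Fej\'er kernel bounds the integral of $\Phi$ over any unit interval by $C\PP(|u+t_xv|\leq1)$. Therefore
$$
Z^\sigma(x,x+m)\leq Cz_m(t_x),\qquad z_m(t):=p^m\PP(|u+tv|\leq1).
$$
Given the $\omega_j$ and $a_j'$, the condition $|u|\leq p^i$ leaves at most three choices for $(\omega_ja_j)_{j\geq i}$. The same holds for $v$, so $\PP(|u|+|v|\leq R)\leq C(Rp^{-m})^{\delta_\sigma}$ for $R\geq1$. Since $\delta_\sigma>1$,
\begin{equation}\label{e:transv}
\int_1^qz_m(t)\,dt\leq Cp^m\,\EE\,(1+|u|+|v|)^{-1}\leq C,
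\end{equation}
with $C$ independent of $m$. The function $z_m$ is a step function, and $(\log_qt_{x+jm})_{j\geq0}$ is equidistributed uniformly in $x$. By Lemma~\ref{l:peel} and the inequality of arithmetic and geometric means,
$$
Z^\sigma(x,x+nm)\leq\Big(\frac Cn\sum_{j<n}z_m(t_{x+jm})\Big)^n\leq C^n
$$
for $n$ large in terms of $m$. As $m$ is arbitrary, the lemma follows.
\end{proof}

We use two Diophantine theorems. The first is Baker's bound \cite[Theorem~1]{B73}, with its free parameter optimized. Let $\kappa\geq1$, let $\rho>0$ be rational with numerator and denominator at most $e^\kappa$, and let $a,b\in\mathbb Z$. If $p^aq^b\rho\neq1$, then
\begin{equation}\label{e:baker}
\log|p^aq^b\rho-1|\geq-C\kappa\log\Big(2+\frac{|a|+|b|}{\kappa}\Big).
\end{equation}
The second is Evertse's consequence of the subspace theorem \cite[Theorem~1]{E84}. Let $[z]$ be the largest divisor of $z$ coprime to $pq$. Given $n$ and $0\leq d<1$, only finitely many tuples of nonzero integers with greatest common divisor $1$ and no vanishing proper subsum satisfy
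\begin{equation}\label{e:evertse}
z_1+\dots+z_n=0,\qquad [z_1]\cdots[z_n]\leq\big(\max_j|z_j|\big)^d.
\end{equation}

\section{Frequencies with few digits in both bases}

In this section, we show that few scales carry a frequency at which $F^\sigma$ is large.

Call a place $\theta$ \emph{active} for $\xi$ if $\|\theta\xi\|\geq1/(2pq)$, and let $N_{x,y}(\xi)$ count the active places in $\Theta(x,y)$. Define $N'_{x,y}\geq N_{x,y}$ in the same way with threshold $1/(4pq)$. Then
\begin{equation}\label{e:triangle}
N_{x,y}(\xi-\xi')\leq N'_{x,y}(\xi)+N'_{x,y}(\xi').
\end{equation}
The alphabets contain $0$ and $1$, so $1-|\EE\,e(\xi d_\theta\theta)|^2\geq c\|\theta\xi\|^2$. Thus
\begin{equation}\label{e:gain}
F^\sigma_{x,y}(\xi)\leq e^{-cN'_{x,y}(\xi)}F^{\sigma'}_{x,y}(\xi)\quad\text{for }\sigma'<\sigma.
\end{equation}

Let $M\in\{p,q\}$ and let $n_j$ be an integer nearest to $M^j\xi$. Then $c_j=n_{j+1}-Mn_j$ satisfies $|c_j|\leq M$, and it vanishes unless $M^j$ is active. If $M^a$ is the least power of $M$ which is at least $p^x$, then telescoping gives
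\begin{equation}\label{e:expand}
\xi=n_aM^{-a}+\sum_{M^j\in\Theta(x,y)\text{ active}}c_jM^{-j-1}+O(p^{-y}).
\end{equation}
We say that $\xi$ has \emph{level} $i\geq0$ if $p^{-i-1}<|\xi|\leq p^{-i}$, and we put
$$
E(i;x,y)=\min\{N_{i+x,i+y}(\xi):\xi\text{ has level }i\}.
$$
This quantity is monotone in the range $[x,y)$ and superadditive over disjoint ranges.

\begin{lemm}\label{l:pattern}
There is $C_1$ such that the following holds. If $L\geq2$, $w\geq C_1\log L$, and $1\leq E_0\leq w$, then an interval of length $L$ contains at most $(Cw/E_0)^{E_0}$ levels $i$ with $E(i;0,w)\leq E_0$.
\end{lemm}
\begin{proof}
For a minimizing $\xi$, formula \eqref{e:expand} gives $p^i\xi=P+O(p^{-w})$ and $t_ip^i\xi=Q+O(p^{-w})$. Choosing the active exponents and their coefficients, we see that $(P,Q)$ lies in a set independent of $i$ with at most $(Cw/E_0)^{E_0}$ elements. The pair determines $t_i$ up to $O(p^{-w})$. By \eqref{e:baker}, distinct levels in the interval have $|t_i-t_{i'}|\geq L^{-C}$, so each pair occurs at most once.
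\end{proof}

The next lemma is the gap argument of Stewart~\cite{St80}.

\begin{lemm}\label{l:stewart}
Let $k$ be large and $\lambda=\lceil\log^2k\rceil$. If $|\xi|\leq\frac12$ has level $i\leq k$ and $1\leq g\leq k$, then $N_{i,i+g}(\xi)\geq\lfloor\log g/\log\lambda\rfloor$.
\end{lemm}
\begin{proof}
It suffices to show that $N_{i+y,i+\lambda y}(\xi)\geq1$ for $1\leq y\leq k$. Otherwise \eqref{e:expand} gives nonzero integers $n,n'=O(p^y)$ such that $np^{-a}$ and $n'q^{-b}$ both equal $\xi(1+O(p^{-\lambda y}))$. These two numbers differ, since a common value would be an integer. By \eqref{e:baker}, their ratio is at distance at least $e^{-Cy\log k}$ from $1$, a contradiction.
\end{proof}

We also need to compare two levels. Part (b) below uses the subspace theorem, which Schlickewei~\cite{Sc90} applied to integers with few digits.

\begin{lemm}\label{l:repel}
Let $i<i'$ be levels and $\Delta=i'-i$.
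\begin{itemize}
\item[(a)] If $m$ is large, $y\geq1$ is an integer, and $2^my\leq\Delta<2^{m+1}y$, then at least one of $E(i;y,2^my)$ and $E(i';y,2^my)$ is $\geq\sqrt m$.
\item[(b)] Let $K\geq1$, $y_0=\Delta/(400K^2)$, and $y=\Delta/4$. If $\Delta$ is large in terms of $K$, then at least one of $E(i;y_0,y)$ and $E(i';y_0,y)$ exceeds $K$.
\end{itemize}
\end{lemm}
\begin{proof}
In each part, suppose the contrary and take minimizing frequencies $\xi,\xi'$.

(a) The range $[y,2^{m/2}y)$ contains more than $2\sqrt m$ disjoint ranges $[y',m^2y')$ with $y'\in\mathbb N$. For one of them, neither frequency has an active place. Apply \eqref{e:expand} to both frequencies in both bases and take the quotient. This gives
$$
p^\Delta q^b\rho=1+O(p^{-m^2y'}),
$$
where $|b|\leq C\Delta$ and $\rho$ has numerator and denominator $O(p^{2y'})$. The left side is not $1$, because $\Delta\geq2^{m/2}y'$ and $p,q$ are coprime. By \eqref{e:baker}, its distance from $1$ is at least $e^{-Cmy'}$, a contradiction.

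(b) By \eqref{e:expand}, we have $\xi=P+O(p^{-i-y})=Q+O(p^{-i-y})$. Here $P$ is a sum of at most $K+1$ nonzero terms $np^{-a}$, with $|n|\leq Cp^{y_0}$ and $p^i\leq p^a\leq Cp^{i+y}$, and $Q$ is a similar sum in base $q$. Define $P',Q'$ from $\xi'$. Then
$$
PQ'-P'Q+R=0,\qquad |R|\leq Cp^{-i-i'-y}.
$$
Expand the products, omit $R$ if it is zero, and split this identity into minimal vanishing subsums. Rescale each subsum to a tuple of integers with greatest common divisor $1$, and let $z$ be the largest absolute value in the tuple. Clearing denominators shows that $z\leq p^{3\Delta}$. The terms other than $R$ contribute at most $(Cp^{2y_0})^{2(K+1)^2}\leq p^{\Delta/20}$ to the product in \eqref{e:evertse}.

Suppose that a subsum without $R$ contains terms of both $PQ'$ and $P'Q$. Their exponents $a$ differ by at least $3\Delta/4-C$, so $z\geq p^{\Delta/2}$. Then \eqref{e:evertse} holds with $d=\frac12$, which is impossible for large $\Delta$.

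Suppose that the subsum containing $R$ has a term of original size at least $p^{-i-i'-y/2}$. Then $z\geq cp^{\Delta/8}$, and the product in \eqref{e:evertse} is at most $Cp^{\Delta/20-\Delta/8}z\leq z^{49/50}$. This is again impossible.

Thus the terms of $PQ'$ cancel among themselves, except for terms smaller than $p^{-i-i'-y/2}$. This contradicts $|PQ'|\geq cp^{-i-i'}$.
\end{proof}

\begin{prop}\label{p:sum}
For each $\tau>0$ there is $C_\tau$ such that, for every set $I$ of $2^n$ consecutive levels,
$$
\sum_{i\in I}e^{-\tau E(i;0,2^n)}\leq C_\tau.
$$
\end{prop}
\begin{proof}
Take $m_0$ large in terms of $\tau$, put $K=m_0^2$, and take $n_0$ large in terms of $K$. We may assume $n>n_0$. For $i\in I$, define $n_0<n_1<\dots<n_r<n$ by letting $n_{j+1}$ be the least integer $\nu\in[n_j+m_0,n)$ with
$$
E(i;2^{n_j},2^\nu)\geq\sqrt{\nu-n_j},
$$
and stopping when there is none. Put $n_{r+1}=n$. Call an index $j<r$ \emph{rich} if $E(i;2^{n_j-m_0},2^{n_j+m_0})>K$, and let $R$ be the number of rich indices. The ranges for indices of the same parity are disjoint, so superadditivity gives
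\begin{equation}\label{e:cost}
E(i;0,2^n)\geq\frac12\sum_{j<r}\sqrt{n_{j+1}-n_j}+\frac{KR}4 .
\end{equation}

Suppose that $i\neq i'$ have the same sequence $(n_j)$ and the same rich indices. Let $2^\nu\leq|i-i'|<2^{\nu+1}$, with $n_j\leq\nu<n_{j+1}$. Lemma~\ref{l:repel}(a) forces $\nu<n_j+m_0$. Since $2^{m_0}\geq400K^2$, Lemma~\ref{l:repel}(b) then forces $j$ to be rich or equal to $r$. Including the values $\nu<n_0$, there are at most $n_0+m_0(R+1)$ possibilities for $\nu$.

By repeated bisection, a finite set whose distances lie in $s$ dyadic ranges has at most $2^s$ elements. Together with \eqref{e:cost}, this bounds our sum by
$$
2^{n_0+m_0}\sum_{r\geq0}\Big(\big(1+2^{m_0}e^{-\tau K/4}\big)\sum_{m\geq m_0}e^{-\tau\sqrt m/2}\Big)^r,
$$
which converges when $m_0$ is large.
\end{proof}

\section{An upper bound on the Fourier mass}

We now improve Lemma~\ref{l:subexp} by applying Lemma~\ref{l:peel} to suitable classes of frequencies.

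\begin{lemm}\label{l:classes}
Let $\sigma_0<\sigma'<\sigma\leq1$. There is $C_2$ such that the following holds. Let $\ell\geq16$ and $w\geq1$ be integers, and let
$$
\zeta=\sup_{0\leq y-x\leq w}Z^{\sigma'}(x,y),\qquad E_0\geq C_2\log(\zeta\log\ell).
$$
If $y-x\leq\ell$ and exactly $s$ levels $i\in[x,y)$ have $E(i;0,w)<E_0$, then $Z^\sigma(x,y)\leq(5\zeta)^{s+1}$.
\end{lemm}
\begin{proof}
Given $\xi$, define $y=i_0>i_1>\dots>i_r\geq x$ by letting $i_{j+1}$ be the largest integer $i\in[x,i_j-w]$ with
$$
N'_{i,i_j}(\xi)\geq\tfrac12E(i;0,i_j-i),
$$
and stopping when there is none. Put $i_{r+1}=x-1$. Let $\mathcal C$ be the class of all $\xi$ producing a given sequence.

By \eqref{e:triangle}, the difference of two elements of $\mathcal C$ cannot have its level in any of the ranges $[a,b)=[i_{j+1}+1,i_j-w+1)$, $0\leq j\leq r$. For such a range, $\mathcal C$ meets each $a$-cell in a set of diameter at most $p^{-b}$, so $Z^{\sigma'}_{\mathcal C}(a,b)\leq2$. The rest of $[x,y)$ splits into at most $r+1$ ranges of length at most $w$. Lemma~\ref{l:peel} gives $Z^{\sigma'}_{\mathcal C}(x,y)\leq(2\zeta)^{r+1}$. Using \eqref{e:gain} and summing over the classes, we obtain for some $\tau>0$
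\begin{equation}\label{e:renewal}
Z^\sigma(x,y)\leq2\zeta\sum_{r\geq0}\ \sum_{i_1,\dots,i_r}\ \prod_{j=1}^r2\zeta e^{-\tau E(i_j;0,i_{j-1}-i_j)},
\end{equation}
where $x\leq i_j\leq i_{j-1}-w$.

Call $i$ ordinary if $E(i;0,w)\geq E_0$, and exceptional otherwise. Fix $i_{j-1}$ and decompose $i_{j-1}-i_j$ dyadically. By Proposition~\ref{p:sum}, the sum of the $j$-th factor over ordinary $i_j$ is at most
$$
C\zeta e^{-\tau E_0/2}\log\ell\leq\tfrac12,
$$
if $C_2$ is large. Hence the runs of ordinary entries following a given entry, including the empty run, contribute at most $2$. An exceptional entry contributes at most $2\zeta$. Summing over the set of exceptional entries bounds \eqref{e:renewal} by $4\zeta(1+4\zeta)^s$.
\end{proof}

Given a large integer $\ell$, put $w=\lceil3C_1\log\ell\rceil$ and call a level $i$ \emph{$\ell$-bad} if $E(i;0,w)<(\log\ell)^{1/3}$.

\begin{prop}\label{p:mass}
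Let $\sigma_0<\sigma\leq1$ and let $\ell$ be large. An interval of length $\ell^3$ contains at most $\exp((\log\ell)^{2/5})$ levels which are $\ell$-bad. If $y-x\leq\ell$ and $[x,y)$ contains $s$ such levels, then
$$
\log Z^\sigma(x,y)\leq C(s+1)(\log\ell)^{1/4}\leq\exp((\log\ell)^{1/2}).
$$
\end{prop}
\begin{proof}
The first claim follows from Lemma~\ref{l:pattern}. For the second we use Lemma~\ref{l:classes} twice.

First take $E_0=\epsilon w$, with $\epsilon>0$ so small that Lemma~\ref{l:pattern} gives at most $\ell^{1/5}$ exceptional levels. This choice is allowed since $\log\zeta=o(w)$ by Lemma~\ref{l:subexp}. We get $\log Z^\sigma(x,y)\leq\ell^{1/4}$ for $y-x\leq\ell$ and large $\ell$, for each $\sigma>\sigma_0$.

Applied to $\sigma'$, this shows that $\log\zeta\leq w^{1/4}$. We may therefore take $E_0=(\log\ell)^{1/3}$, which gives the result.
\end{proof}

\section{Almost invariance under translations}

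Fix $\sigma\in(\sigma_0,1)$. Throughout this section $k$ is large and $\lambda=\lceil\log^2k\rceil$. Let $U_x$ be uniform in $\{0,\dots,p^x-1\}$ and independent of everything else. Let $f_x$ be the law of $W_k+U_x$, and put
$$
T(x,x')=\|f_x-f_{x'}\|_1.
$$
Note that for $x\leq x'$, the variable $U_{x'}$ has the law of $U_x$ plus an independent variable in $[0,p^{x'})$. Our aim is to show that $T(0,k-m_0)$ is usually small when $m_0$ is a large constant. Away from bad levels, the following estimate is enough.

\begin{lemm}\label{l:fourier}
Let $0\leq x\leq x'$ and $g\geq1$ be integers. Put $x_-=\max(x-g,0)$ and $y=x'+2g$, and assume $y\leq k$. Suppose that $N_{i,i+g}(\xi)\geq N$ whenever $|\xi|\leq\frac12$ has level $i\in[x_-,x'+g)$. Then
$$
T(x,x')^2\leq CZ^\sigma(x_-,y)\big(p^{-2g}+e^{-cN}\big).
$$
\end{lemm}
\begin{proof}
Convolution does not increase the $\ell^1$ norm, so we may keep only the places in $\Theta(x_-,y)$. By Cauchy--Schwarz and Parseval,
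$$
T(x,x')^2\leq Cp^y\int_{-1/2}^{1/2}F^1_{x_-,y}(\xi)\,|\EE\,e(\xi U_x)-\EE\,e(\xi U_{x'})|^2\,d\xi.
$$
The last factor is $O(p^{-2g})$ for $|\xi|\leq p^{-x'-g}$, and $O(n^{-2}p^{-2g})$ for $|\xi|\geq np^{-x_-}$ with $n\geq1$. For the remaining $\xi$, we have $F^1_{x_-,y}\leq e^{-cN}F^\sigma_{x_-,y}$ by \eqref{e:gain}. Now apply \eqref{e:int}.
\end{proof}

Near a bad level, our bound on $Z^\sigma$ is too large for this. We instead show that distant digits reduce the missing entropy by a constant factor. The argument is modelled on Pl\"unnecke's theorem on adding a basis~\cite{P70}, and on Varj\'u's use of separate blocks of digits to increase entropy~\cite{V19}. We first check that unrestricted digits would give complete smoothing.

\begin{lemm}\label{l:full}
Let $x\geq0$ and $y\geq1$ be integers with $x+\lambda y\leq k$. Let $S=\sum d^*_\theta\theta$, summed over $\Theta(x+y,x+\lambda y)$, where the $d_\theta^*$ are independent and uniform among all digits of their base. For each integer $|z|\leq p^{x+y}$, the laws of $S+U_x$ and $S+U_x+z$ are within $Cp^{-y}$ in $\ell^1$.
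\end{lemm}
\begin{proof}
Put $a=x+y$, $q^b=t_ap^a$, and $Q=p^{\lambda y/2}$. We have $S=p^aV+q^bV'$, where $V,V'$ are independent and uniform in intervals of length at least $cp^{(\lambda-1)y}$. So it suffices to find integers $u,v=O(Q)$ with $|z-up^a-vq^b|\leq p^{x-y}$.

If $p^a\leq Q$, coprimality gives an exact solution. Otherwise, by Dirichlet's theorem there is a reduced fraction $n'/n$ with $n\leq Q$ and $|t_a-n'/n|\leq1/(nQ)$. It differs from $t_a$, whose denominator is $p^a$. By \eqref{e:baker} we must have $n\geq2p^{2y}$. Every point is within $2/n$, modulo $1$, of some $vt_a$ with $0\leq v<n$. Apply this to $z/p^a$.
\end{proof}

Let $H$ denote Shannon entropy. For independent finitely supported integer variables we have the inequality of Kaimanovich--Vershik~\cite{KV83},
\begin{equation}\label{e:KV}
0\leq H(X+Y+V)-H(X+Y)\leq H(X+V)-H(X).
\end{equation}
Put $\Gamma_\theta(X)=H(X+d_\theta\theta)-H(X)$, with a fresh copy of $d_\theta$. Define $\Gamma^*_\theta(X)$ in the same way using $d_\theta^*$.

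\begin{lemm}\label{l:digit}
We have $\Gamma_\theta^*(X)\leq C\,\Gamma_\theta(X)$.
\end{lemm}
\begin{proof}
Let $D$ be either of the two digit sets. Let $\mu_a$ be the law of $X+a\theta$, and let $\bar\mu$ be the average of $\mu_a$ over $a\in D$. The entropy increase equals
$$
\frac1{|D|}\sum_{a\in D}\sum_n\bar\mu(n)\,\psi\Big(\frac{\mu_a(n)}{\bar\mu(n)}\Big),\qquad\psi(s)=s\log s-s+1.
$$
On $[0,|D|]$, the function $\psi(s)$ is comparable to $(\sqrt s-1)^2$. Also $\bar\mu$ lies pointwise between the least and the greatest $\mu_a$. So the increase is comparable to $\sum_{a,a'\in D}\|\sqrt{\mu_a}-\sqrt{\mu_{a'}}\|_2^2$. The set $D$ is bounded and contains two consecutive integers. By the triangle inequality, this sum is comparable to $\|\sqrt{\mu_0}-\sqrt{\mu_1}\|_2^2$ for both choices of $D$.
\end{proof}

\begin{lemm}\label{l:entropy}
Let $g\geq k^{1/7}$ and $0\leq x\leq x'\leq x+g$ be integers with $x+g^2\leq k$. Then
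$$
T(x,x')\leq\exp(-c\log k/\log\log k).
$$
\end{lemm}
\begin{proof}
Let $n$ be a large constant and put $w_j=g(2\lambda^n)^j$. Let $r$ be maximal with $2w_r\leq g^2$, so that $r\geq c\log k/\log\log k$. Obtain $X_j$ from $W_k$ by replacing $d_\theta$ with $\omega_\theta d_\theta$ for $\theta\in\Theta(x+w_0,x+w_j)$. We compute all entropies with $\omega$ fixed, and put
$$
D_j=\EE_\omega\big[H(X_j+U_{x+2w_j})-H(X_j+U_x)\big].
$$
All variables below are $O(p^k)$. So if two of their laws are within $\epsilon=Cp^{-g}$ in $\ell^1$, then their entropies differ by at most $\epsilon\log(Cp^k/\epsilon)\leq1/k$.

Let $j<r$ and $\Theta_j=\Theta(x+w_j,x+w_{j+1})$. This set contains $n$ disjoint sets $\Theta(x+y,x+\lambda y)$ with $y\geq2w_j$. For each of them, take $S$ as in Lemma~\ref{l:full}. That lemma, \eqref{e:KV}, and Lemma~\ref{l:digit} give
\begin{align*}
H(X_j+U_{x+2w_j})&\leq H(X_j+S+U_x)+1/k\\
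&\leq H(X_j+U_x)+C\sum_{\theta\in\Theta(x+y,x+\lambda y)}\Gamma_\theta(X_j+U_x)+1/k.
\end{align*}
Adding these $n$ inequalities, we get
\begin{equation}\label{e:lower}
nD_j\leq C\sum_{\theta\in\Theta_j}\EE_\omega\Gamma_\theta(X_j+U_x)+n/k.
\end{equation}

Next, pass from $X_{j+1}$ to $X_j$ by restoring the deleted digits one at a time. By \eqref{e:KV},
$$
\sum_{\theta\in\Theta_j}(1-\omega_\theta)\Gamma_\theta(X_j+U_x)\leq H(X_j+U_x)-H(X_{j+1}+U_x).
$$
The restored digits have sum $O(p^{x+w_{j+1}})$, so
$$
H(X_j+U_x)\leq H(X_j+U_{x+2w_{j+1}})\leq H(X_{j+1}+U_{x+2w_{j+1}})+1/k.
$$
The law of $X_j$ does not depend on $\omega_\theta$ for $\theta\in\Theta_j$. Hence
\begin{equation}\label{e:upper}
(1-\sigma)\sum_{\theta\in\Theta_j}\EE_\omega\Gamma_\theta(X_j+U_x)\leq D_{j+1}+1/k.
\end{equation}
For large $n$, \eqref{e:lower} and \eqref{e:upper} give $D_j\leq\frac12D_{j+1}+2/k$.

To bound $D_r$, put $y=x+2w_r$ and $V=\sum_{\theta\in\Theta(x,y)}\omega_\theta d_\theta\theta$. By \eqref{e:KV}, replacing $X_r$ with $V$ can only increase $D_r$. We have $H(V+U_y)\leq\log(Cp^y)$. If $\mu$ is the law of $V+U_x$, then $H(V+U_x)\geq-\log\|\mu\|_2^2$. Parseval and \eqref{e:int} give $\EE_\omega\|\mu\|_2^2\leq Cp^{-y}Z^\sigma(x,y)$. By Jensen's inequality and Proposition~\ref{p:mass}, $D_r\leq C+\exp((\log k)^{1/2})$. Therefore
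$$
D_0\leq2^{-r}D_r+4/k\leq\exp(-c\log k/\log\log k).
$$

Finally, $X_0=W_k$, so $D_0$ is an average of relative entropies of translates of $f_x$ with respect to $f_{x+2g}$. By Pinsker's inequality, some translate of $f_x$ is within $\sqrt{2D_0}$ of $f_{x+2g}$. The latter changes by at most $2p^{-g}$ under translations of size at most $p^{x+g}$. Thus $T(x,x')\leq2\sqrt{2D_0}+2p^{-g}$.
\end{proof}

\begin{prop}\label{p:invariant}
For each $\epsilon>0$ there is $\eta>0$ such that, for all $k$ outside a set of upper density at most $\epsilon$, the laws of $W_k$ and $W_k+z$ are within $\epsilon$ in $\ell^1$ for all integers $|z|\leq\eta p^k$.
\end{prop}
\begin{proof}
Let $m_0$ be a large power of $2$, and let $m$ range over the powers of $2$ with $m\geq m_0$. Discard $k$ if, for some $m\leq k^{1/3}$, the range $[k-3m,k)$ contains a $3m$-bad level. For $m\leq k_1^{1/3}$, Proposition~\ref{p:mass} shows that at most $Ck_1m^{-2}$ levels in $[0,k_1]$ are $3m$-bad. So at most $Ck_1/m_0$ values $k\leq k_1$ are discarded.

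Take a large remaining $k$. The intervals $I_m=[\max(k-2m,0),k-m]$ with $m<k$ cover $[0,k-m_0]$. We bound $T$ between the endpoints of $I_m$, using $g=\lfloor\sqrt m\rfloor$ and $\ell=3m$.

If $m\leq k^{1/3}$, then there are no bad levels nearby. Lemma~\ref{l:fourier} applies with $N=(\log\ell)^{1/3}$, and $\log Z^\sigma\leq C(\log\ell)^{1/4}$ by Proposition~\ref{p:mass}. The contribution of $I_m$ is at most $(\log m)^{-2}$.

If $m>k^{1/3}$, cut $I_m$ into pieces of length $g$ and at most one shorter piece. At most $C\exp((\log\ell)^{2/5})$ pieces lie within $2g$ of an $\ell$-bad level, and we apply Lemma~\ref{l:entropy} to each of them. The other pieces form at most $C\exp((\log\ell)^{2/5})$ intervals. To each of these we apply Lemma~\ref{l:fourier}, with $\log Z^\sigma\leq C(\log\ell)^{1/4}$ and with $N\geq c\log k/\log\log k$ from Lemma~\ref{l:stewart}. The contribution of $I_m$ is at most $\exp(-c\log k/\log\log k)$.

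Summing over $m$ gives $T(0,k-m_0)\leq C/\log m_0+o(1)$. Translation by $z$ changes $f_0$ by at most $2T(0,k-m_0)+2|z|p^{m_0-k}$. Choose $m_0$ large and then $\eta$ small.
\end{proof}

\section{Integers with small digits}

It remains to make the laws of $W_k$ and $-W_k$ overlap. We first do this for the limiting Cantor measures by averaging over the dilation, in the spirit of \cite{Y20,Y23}. Let
$$
\mathbf a=\sum_{j\geq1}a_jp^{-j},\qquad\mathbf b=\sum_{j\geq1}b_jq^{-j},
$$
with independent digits uniform in $\mathcal A$ and $\mathcal B$, and let $\mathbf a',\mathbf b'$ be independent copies. For a probability density $\phi$ on $\mathbb R$, put
$$
\Omega(\phi)=\int\min(\phi(s),\phi(-s))\,ds=1-\tfrac12\|\phi-\phi(-\,\cdot)\|_1.
$$

\begin{lemm}\label{l:overlap}
There are $c_0>0$ and a set $\mathcal T\subset(1,q)$ of positive measure such that, for $t\in\mathcal T$, the variable $\mathbf a-t\mathbf b$ has a density $\phi_t$ with $\Omega(\phi_t)\geq c_0$.
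\end{lemm}
\begin{proof}
As in \eqref{e:transv}, the assumption $\delta>1$ gives
$$
\int_1^q\PP\big(|\mathbf a-\mathbf a'-t(\mathbf b-\mathbf b')|\leq r\big)\,dt\leq Cr\,\EE\,\big(|\mathbf a-\mathbf a'|+|\mathbf b-\mathbf b'|\big)^{-1}\leq Cr.
$$
By Plancherel's theorem and Fatou's lemma, $\phi_t$ exists for almost every $t$, and $\int_1^q\|\phi_t\|_2^2\,dt<\infty$. The function $\phi_t*\phi_t$ is continuous and bounded by $\|\phi_t\|_2^2$. Put $R=(\mathbf a+\mathbf a')/(\mathbf b+\mathbf b')$. Dominated convergence and Fatou's lemma give
\begin{align*}
\int_1^q\phi_t*\phi_t(0)\,dt&=\lim_{r\to0}\frac1{2r}\int_1^q\PP\big(|\mathbf a+\mathbf a'-t(\mathbf b+\mathbf b')|\leq r\big)\,dt\\
&\geq\tfrac12\PP(1<R<q).
\end{align*}
There are $i,j\geq0$ such that $1<p^{-i}q^jR<q$ with positive probability. The law of $p^{-i}q^jR$ is that of $R$ conditioned on the vanishing of finitely many leading digits. Thus $\PP(1<R<q)>0$. So $\int\phi_t(s)\phi_t(-s)\,ds>0$ on a set of positive measure, which implies the lemma.
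\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $\gamma>0$ be the Lebesgue measure of $\log_q\mathcal T$. Take $\epsilon<\min(\gamma,c_0/4)$ and let $\eta$ be given by Proposition~\ref{p:invariant}. Let $\chi$ be the uniform density on $[-\eta/2,\eta/2]$, and put
$$
\psi_k(s)=p^k\PP\big(W_k=\lfloor p^ks+\tfrac12\rfloor\big).
$$
For all large $k$ allowed by the proposition, $\|\psi_k-\psi_k*\chi\|_1\leq\epsilon$. We can couple $p^{-k}W_k$ with $\mathbf a-t_k\mathbf b$ so that they differ by $O(p^{-k})$. Hence, for $t\in\mathcal T$,
$$
\|\psi_k*\chi-\phi_t*\chi\|_1\leq C\eta^{-1}\big(p^{-k}+|t_k-t|\big).
$$
By equidistribution, the set of $k$ for which this is at most $\epsilon$ for some $t\in\mathcal T$ has lower density at least $\gamma$. Since $\chi$ is even, $\Omega(\phi_t*\chi)\geq\Omega(\phi_t)$. We conclude that $\Omega(\psi_k)\geq c_0/2$ on a set of $k$ of lower density at least $\gamma-\epsilon>0$.

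For such $k$, let $W_k'$ be an independent copy of $W_k$. By Cauchy--Schwarz,
$$
\PP(W_k+W_k'=0)\geq\sum_z\min\big(\PP(W_k=z),\PP(W_k=-z)\big)^2\geq cp^{-k}.
$$
Write $W_k=X-Y$ and $W_k'=X'-Y'$, separating the two bases. The event above says that $X+X'$ and $Y+Y'$ equal the same integer $n$. Neither addition has carries, so $n<p^k$ and $n$ has the required digits. Each value of $n$ accounts for probability at most
$$
\max_z\PP(X=z)\cdot\max_z\PP(Y=z)\leq p^{-k\delta}.
$$
So at least $cp^{k(\delta-1)}$ values of $n$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Both terms in \eqref{e:ours} are less than $1$, so both are positive. Apply Theorem~\ref{t:count} with $\mathcal A=\{0,\dots,\lceil A/2\rceil-1\}$ and $\mathcal B=\{0,\dots,\lceil B/2\rceil-1\}$. For the last assertion, take $A=\lceil p^{\delta_1}\rceil$ and $B=\lceil q^{\delta_2}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
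Take $A=\lceil p/h\rceil$ and $B=\lceil q/h\rceil$. Then $\lceil A/2\rceil\geq p/(2h)>\sqrt p$, and likewise for $q$, so $\mathcal S(A,B)$ is infinite. For $n$ in this set, multiplication by $h$ produces no carries in either base. By Legendre's formula, the exponent of $p$ in $(hn)!/(n!)^h$ is $(hs_p(n)-s_p(hn))/(p-1)=0$, where $s_p$ is the sum of the digits in base $p$. The same holds for $q$.
\end{proof}

\end{document}
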